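# A short construction of two-bubble solutions for energy-critical wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jendrej's existence theorems for pure two-bubbles, with the exact concentration rates. One argument covers the focusing wave equation in dimension 6, equivariant wave maps of class $k\ge2$ and the radial Yang–Mills equation. The ansatz is the plain sum of two bubbles. The error is controlled by conservation of energy and the classical virial identity with a time-independent cut-off.

## 1. Introduction

### 1.1. Energy critical NLW

Consider radial solutions of
$$\partial_t^2u=\Delta u+|u|u\qquad\text{in }\mathbb R\times\mathbb R^6.\tag{1.1}$$
The functions $W_\lambda(r)=\lambda^{-2}W(r/\lambda)$, where $W(r)=(1+r^2/24)^{-2}$, are stationary solutions, called *bubbles*. A radial solution bounded in the energy space splits asymptotically into bubbles and radiation; see [JL3] and its references. Jendrej [J1] proved that two bubbles can form with no radiation at all. Zhang [Z] recently showed that this is impossible in dimensions 4 and 5.

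**Theorem 1** ([J1]). *Let $\kappa=\sqrt{5/4}$ and $\lambda(t)=\kappa^{-1}e^{-\kappa|t|}$. Equation (1.1) has a solution on an interval $(-\infty,T_0]$ such that*
$$\|u(t)-W-W_{\lambda(t)}\|_{\dot H^1}+\|\partial_tu(t)\|_{L^2}\le Ce^{-\kappa|t|/2}.$$

The proof in [J1] adds two corrector profiles to the sum of the bubbles. It bounds the error with a mixed energy-virial functional in the manner of Raphaël and Szeftel [RS]. This needs a specially built weight, with almost nonnegative Hessian and almost nonpositive bi-Laplacian, and a localized coercivity estimate. The final limit uses the nonlinear profile decomposition. None of these is needed here.

Our strategy is as follows. Let $\lambda$ be the scale of the small bubble, $b$ its velocity and $g$ the error. Formally, the motion of the scale conserves a reduced energy $\frac m2b^2-\omega\lambda^k$, with $k=2$ for (1.1). Conservation of the true energy bounds $\|g\|^2$ by *minus* the reduced energy, up to small terms. The virial identity, applied to the solution minus the large bubble, shows that the reduced energy is almost nondecreasing. If it starts at zero, it therefore stays almost zero. This controls the error and gives the exact rate at the same time.

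Several ingredients come from earlier work.

- Bounding the error of an uncorrected ansatz by energy conservation is due to Jendrej [J2], for the Schrödinger equation.
- The closest argument is that of Jendrej and Lawrie [JL1]. We borrow from it the corrected scale $\zeta$ and the idea of a one-sided inequality for a virial-corrected velocity. That paper keeps the weight of [J1] and determines the rate only up to constants.
- Our functional $V$ is the analogue for scaling of the localized momenta used for kinks in [JL4]. Computing a force from the tails of two kinks goes back to Manton [Man].
- The compactness scheme is that of Merle [Me] and Martel [Ma], with a shooting argument as in [CMM].

The simplification comes from combining these with a *fixed* cut-off that varies slowly in $\log r$. Every virial error is then bounded by its absolute value.

### 1.2. Critical wave maps

The $k$-equivariant wave maps into $\mathbb S^2$ solve
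$$\partial_t^2u=\partial_r^2u+\frac1r\partial_ru-\frac{k^2}{2r^2}\sin 2u.\tag{1.2}$$
The bubbles are $W_\lambda(r)=2\arctan\big((r/\lambda)^k\big)$. The norms below are defined in Subsection 1.5.

**Theorem 2** ([J1]). *Let $k\ge3$, $\kappa=\frac{k-2}2\big(\frac{8k}\pi\sin\frac\pi k\big)^{1/k}$ and $\lambda(t)=\frac{k-2}{2\kappa}(\kappa|t|)^{-2/(k-2)}$. Equation (1.2) has a solution on an interval $(-\infty,T_0]$ such that*
$$\|u(t)+W_1-W_{\lambda(t)}\|_H+\|\partial_tu(t)\|\le C|t|^{-1/(k-2)}.$$

**Remark 1.1.** The error in [J1] is $C|t|^{-1/(2(k-2))}$. Our proof also covers $k=2$, as anticipated in [J1]. The statement is then that of Theorem 3 with $\kappa=4/\sqrt\pi$.

**Remark 1.2.** Finer asymptotics for $k\ge4$ are obtained in [JL2]. Hwang and Kim [HK] construct towers of any number of bubbles for $k\ge3$. They also avoid correctors, but use second-order energy estimates, a Morawetz functional and shooting on the scales.

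### 1.3. Critical Yang–Mills

The radial Yang–Mills equation in dimension 4 is
$$\partial_t^2u=\partial_r^2u+\frac1r\partial_ru-\frac4{r^2}u(1-u)\Big(1-\frac u2\Big).\tag{1.3}$$
Its bubbles are $W_\lambda(r)=2r^2/(\lambda^2+r^2)$.

**Theorem 3** ([J1]). *Let $\kappa=2\sqrt3$ and $\lambda(t)=\kappa^{-1}e^{-\kappa|t|}$. Equation (1.3) has a solution on an interval $(-\infty,T_0]$ such that*
$$\|u(t)+W_1-W_{\lambda(t)}\|_H+\|\partial_tu(t)\|\le Ce^{-\kappa|t|/2}.$$

### 1.4. Structure of the paper

Section 2 reduces the three theorems to one statement and computes the interaction of the bubbles. Section 3 proves that statement. Appendix A contains the Cauchy theory. We quote only one linear Strichartz estimate and textbook facts about Schrödinger operators.

### 1.5. Notation

We set $x=\log r$, so that $f_x=r\partial_rf$. We write
$$\langle f,h\rangle=\int_0^\infty fh\,r\,dr,\qquad\|f\|^2=\langle f,f\rangle,\qquad\|f\|_H^2=\int_{\mathbb R}(f_x^2+f^2)\,dx.$$
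Thus $H=H^1(dx)\subset L^\infty$. From now on $f_\sigma(r)=f(r/\sigma)$ for a scale $\sigma>0$.

## 2. The two-bubble ansatz

### 2.1. Reduction to one equation

Multiply the unknown of (1.1) by $r^2$. All three equations then take the form
$$r^2u_{tt}=u_{xx}-F'(u).\tag{2.1}$$
The conserved energy is $E=\frac12\|u_t\|^2+\int\big(\frac12u_x^2+F(u)\big)dx$. The table lists $F$, a stationary solution $Q$, its limit $u_\infty$ at infinity, and the constants
$$a=\lim_{r\to0}r^{-k}Q,\qquad m=\|Q_x\|^2,\qquad\omega=2ka^2,\qquad\gamma=\sqrt{2\omega/m}.$$
The values of $m$ are Beta integrals.

| | $k$ | $F(u)$ | $Q(r)$ | $u_\infty$ | $a$ | $m$ | $\gamma^2$ |
|---|---|---|---|---|---|---|---|
| NLW | $2$ | $2u^2-\frac13\lvert u\rvert^3$ | $\frac{24r^2}{(1+r^2)^2}$ | $0$ | $24$ | $\frac{768}5$ | $30$ |
| Wave maps | $\ge2$ | $\frac{k^2}2\sin^2u$ | $2\arctan r^k$ | $\pi$ | $2$ | $\frac{2\pi}{\sin(\pi/k)}$ | $\frac{8k}\pi\sin\frac\pi k$ |
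| Yang–Mills | $2$ | $\frac12u^2(2-u)^2$ | $\frac{2r^2}{1+r^2}$ | $2$ | $2$ | $\frac83$ | $12$ |

In each case
$$F(0)=F'(0)=0,\qquad F''(0)=k^2,\qquad F(u_\infty-u)=F(u),$$
and $\partial_x^j(Q-ar^k)=O(r^{2k})$ for $r\le1$, $j\le2$. Moreover $Q(1/r)$ equals $Q(r)$ for NLW and $u_\infty-Q(r)$ otherwise.

We may assume that $F''$ is globally Lipschitz. For Yang–Mills this requires changing $F$ symmetrically outside $[-5,7]$, an interval that our solutions never leave.

The energy space is $\mathcal E=(u_\infty+H)\times L^2(r\,dr)$. The ansatz is
$$U(\lambda,\mu)=\alpha+\beta,\qquad\alpha(r)=Q(\lambda/r),\qquad\beta(r)=Q(r/\mu).$$
Let $\lambda_*$ be the following solution of $\lambda_*'=\gamma\lambda_*^{k/2}$:
$$\lambda_*(t)=\gamma^{-1}e^{\gamma t}\quad(k=2),\qquad\lambda_*(t)=\big(\tfrac{k-2}2\gamma|t|\big)^{-2/(k-2)}\quad(k\ge3,\ t<0).$$

**Theorem 2.1.** *In each of the three cases, (2.1) has a solution on an interval $(-\infty,T_0]$ such that*
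$$\|u(t)-U(\lambda_*(t),1)\|_H+\|u_t(t)\|\le C\lambda_*(t)^{1/2}.\tag{2.2}$$

Theorems 2 and 3 follow by considering the solution $u_\infty-u$, because $u_\infty-U(\lambda,1)=W_\lambda-W_1$. For Theorem 2, note that $2\kappa/(k-2)=\gamma^{2/k}$, so the two formulas for the scale agree.

For Theorem 1, the function $r^{-2}u(t/\sqrt{24},r/\sqrt{24})$ solves (1.1). We have $r^{-2}Q(r/(\sqrt{24}\lambda))=W_\lambda(r)$ and $\gamma/\sqrt{24}=\sqrt{5/4}$. A time translation adjusts the factor in front of the exponential.

### 2.2. Interaction of the bubbles

Let $\frac12\le\mu\le2$, let $\lambda$ be small, and put $\ell=|\log\lambda|^{1/2}$. Then $\|\alpha_x\|^2=m\lambda^2$ and
$$|\alpha|\lesssim\min(1,\lambda/r)^k,\quad|\alpha_x|+|\alpha_{xx}|\lesssim\min(r/\lambda,\lambda/r)^k,\quad|\beta|+|\beta_x|+|\beta_{xx}|\lesssim\min(1,r)^k.$$
Integrating these bounds gives, for $0<\rho\le1$,
$$\|\alpha\beta\|_{L^2(dx)}+\|\alpha_x\beta\|_{L^2(dx)}\lesssim\lambda^k\ell,\qquad\int_0^1(|\alpha_x|+|\alpha_{xx}|)|h|\,r\,dr\lesssim\lambda^2\ell\,\|h\|_{L^2(dx)},\tag{2.3}$$
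$$\|1_{r\ge\rho}\,\alpha_x\|\lesssim\rho^{1-k}\lambda^k,\qquad\int_0^1|\alpha_x|(|\beta_x|+|\beta_{xx}|)\,r\,dr\lesssim\lambda^k.\tag{2.4}$$

Define
$$N(y,z)=F'(y+z)-F'(y)-F'(z)=\int_0^z\big(F''(y+\xi)-F''(\xi)\big)d\xi,$$
so that $-U_{xx}+F'(U)=N(\alpha,\beta)$. Since $F''$ is Lipschitz,
$$|N(y,z)|\lesssim|yz|,\quad|N(y+h,z)-N(y,z)|\lesssim|hz|,\quad|N(y,z)-(F''(y)-k^2)z|\lesssim z^2.\tag{2.5}$$

**Lemma 2.2.** *There is a constant $E_*$ such that*
$$\int N(\alpha,\beta)\alpha_x\,dx=k\omega(\lambda/\mu)^k+O(\lambda^{3k/2}),\qquad E(U,0)=E_*-\omega(\lambda/\mu)^k+O(\lambda^{3k/2}).$$

*Proof.* By scaling, take $\mu=1$. Since $|N(\alpha,\beta)|\lesssim\lambda^k$, the region $r\ge\sqrt\lambda$ contributes $O(\lambda^{3k/2})$ to the integral.

For $r\le\sqrt\lambda$ we have $N(\alpha,\beta)=a(F''(\alpha)-k^2)r^k+O(r^{2k})$. The remainder again contributes $O(\lambda^{3k/2})$. The main term is an exact derivative, because $\alpha_{xxx}=F''(\alpha)\alpha_x$:
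$$a(F''(\alpha)-k^2)r^k\alpha_x=\partial_x\big[ar^k(\alpha_{xx}-k\alpha_x)\big].$$
The bracket vanishes at $r=0$ and equals $2k^2a^2\lambda^k+O(\lambda^{3k/2})$ at $r=\sqrt\lambda$. This proves the first formula.

The second follows by integrating $\lambda\partial_\lambda E(U,0)=-\int N(\alpha,\beta)\alpha_x\,dx$ from $\lambda=0$. ∎

Formally, then, $U(\lambda(t),1)$ has energy $E_*+\frac m2(\lambda')^2-\omega\lambda^k$. Setting this equal to $E_*$ gives the equation of $\lambda_*$.

### 2.3. The linearized operator

Let $L=-\partial_x^2+F''(Q)$, so that $LQ_x=0$.

In the NLW case, the quadratic form of $-\Delta-2Q/r^2$ on $\mathbb R^6$ is negative at $Q/r^2$. This operator therefore has a smooth, radial, exponentially decaying ground state, with eigenvalue $-\nu^2<0$. Since $2Q/r^2\le48$, we have $\nu^2\le48$. Multiplying the ground state by $r^2$ and normalizing, we get a function $Y$ with
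$$LY=-\nu^2r^2Y,\qquad\|Y\|=1,\qquad\langle Y,Q_x\rangle=0,\qquad|Y|+|Y_x|\lesssim r^2e^{-cr}.$$
In the other two cases we put $Y=0$ and $\nu=0$.

Fix a nonzero function $Z\ge0$ in $C_c^\infty((2,3))$. Then $\int ZQ_x\,dx\ne0$. We will use the orthogonality conditions
$$\int Z_\lambda g\,dx=\int Z_\mu g\,dx=0\tag{2.6}$$
and the notation
$$P_\sigma=\sigma^{-2}\langle Y_\sigma,g\rangle,\qquad q(g)=\int\big(g_x^2+F''(U)g^2\big)dx.$$

**Lemma 2.3.** *If $\lambda$ is small and $g\in H$ satisfies (2.6), then $q(g)\ge c\|g\|_H^2-C(P_\lambda^2+P_\mu^2)$.*

*Proof.* Let $q_0$ be the quadratic form of $L$ on $L^2(dx)$. The kernel of $L$ is $\mathbb RQ_x$. By Sturm's theorem, $L$ has as many negative eigenvalues as $Q_x$ has zeros: one for NLW, none otherwise.

For NLW, $q_0(Y)<0$, and $\{h:\langle Y,h\rangle=0\}$ is the $q_0$-orthogonal complement of $Y$. So in all cases $q_0\ge0$ on $\{\langle Y,h\rangle=0\}$, with equality only on $\mathbb RQ_x$. Since $q_0$ is a compact perturbation of $\int(h_x^2+k^2h^2)dx$, it follows that
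$$q_0(h)\ge c\|h\|_H^2-C\langle Y,h\rangle^2-C\Big(\int Zh\,dx\Big)^2.\tag{2.7}$$

Choose $\phi_1,\phi_2$ with $\phi_1^2+\phi_2^2=1$ and $|\partial_x\phi_j|\lesssim1/|\log\lambda|$, such that $\phi_1=1$ for $r\le\lambda^{2/3}$ and $\phi_2=1$ for $r\ge\lambda^{1/3}$. As $\lambda\to0$,
$$q(g)=q(\phi_1g)+q(\phi_2g)+o(\|g\|_H^2).$$
We have $F''(U)=F''(Q_\lambda)+o(1)$ on the support of $\phi_1$, and $F''(U)=F''(Q_\mu)+o(1)$ on the support of $\phi_2$. Each cut-off preserves the corresponding condition in (2.6) and changes the corresponding $P_\sigma$ by $o(\|g\|_H)$. Apply (2.7), rescaled, to $\phi_1g$ and $\phi_2g$, and add. ∎

## 3. Bootstrap control of the error term

### 3.1. Set-up of the bootstrap

Put $\theta=2/3$. We first choose $\varepsilon>0$ small, then $\delta>0$ small depending on $\varepsilon$. Implicit constants depend only on the equation, except in $O_\varepsilon$, where they may also depend on $\varepsilon$.

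For $0<\lambda_0<\delta$ and $|s|\le\lambda_0^{3/2}$, consider the solution with data
$$u(0)=U(\lambda_0,1),\qquad u_t(0)=\lambda_0^{-1}\big({-\gamma}\lambda_0^{k/2}\alpha_x+sY_{\lambda_0}\big).\tag{3.1}$$
Outside the NLW case we take $s=0$.

We write $u=U(\lambda,\mu)+g$, where $\lambda(t),\mu(t)$ are determined by (2.6) and start from $\lambda_0,1$. The Jacobian matrix of (2.6) with respect to $(\log\lambda,\log\mu)$ has diagonal entries $\pm\int ZQ_x\,dx+O(\|g\|_H)$ and off-diagonal entries $O(\lambda^k)$. By the implicit function theorem, the parameters exist, are $C^1$ and depend continuously on $s$, as long as $\lambda$, $|\mu-1|$ and $\|g\|_H$ are small.

We split the velocity orthogonally:
$$u_t=-\frac b\lambda\alpha_x+\dot g,\qquad\langle\alpha_x,\dot g\rangle=0.$$
Thus $\|u_t\|^2=mb^2+\|\dot g\|^2$. Here $\dot g$ is not the time derivative of $g$, which is
$$g_t=u_t+\frac{\lambda'}\lambda\alpha_x+\frac{\mu'}\mu\beta_x.\tag{3.2}$$
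Finally, set
$$G=\|g\|_H^2+\|\dot g\|^2,\qquad\zeta=\lambda-\frac1{m\lambda}\int_0^1\alpha_xg\,r\,dr,$$
and, for $\sigma\in\{\lambda,\mu\}$,
$$R_\sigma=\sigma^{-1}\langle Y_\sigma,u_t\rangle,\qquad A_\sigma^\pm=R_\sigma\pm\nu P_\sigma.$$
At $t=0$ we have $\zeta=\lambda_0$, $b=\gamma\lambda_0^{k/2}$, $G=s^2$ and $A_\lambda^\pm=s$.

**Proposition 3.1.** *Suppose that on $[0,T]$*
$$\lambda\le\delta,\qquad|A_\lambda^+|\le\zeta^{3/2},\tag{3.3}$$
$$G\le\lambda^{k+\theta},\qquad|\mu-1|\le\lambda,\qquad|b-\gamma\lambda^{k/2}|\le\lambda^{(k+1)/2}.\tag{3.4}$$
*Then on $[0,T]$ the three inequalities (3.4) are strict, and*
$$\zeta'=\gamma\zeta^{k/2}\big(1+O(\zeta^\theta)\big).\tag{3.5}$$

Throughout Subsections 3.2–3.4 we assume (3.3) and (3.4). In particular,
$$b\sim\lambda^{k/2},\qquad\|u_t\|\lesssim\lambda^{k/2},\qquad\ell\|g\|_H\le\lambda^{k/2}\le\lambda.$$
Let $\rho=\varepsilon e^{-2/\varepsilon}$. By (2.4), for $\delta$ small,
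$$\|1_{r\ge\rho}\,u_t\|\le\|\dot g\|+O_\varepsilon(b\lambda^{k-1})\le2\lambda^{(k+\theta)/2}.\tag{3.6}$$

### 3.2. Modulation

**Lemma 3.2.** *We have*
$$|\lambda'|\lesssim\lambda^{k/2},\qquad|\mu'|\lesssim\lambda^{(k+\theta)/2},\qquad\zeta=\lambda(1+O(\lambda)),\qquad\zeta'=b(1+O(\lambda)).$$
*In particular $\zeta$ is increasing and $\lambda\ge\lambda_0/2$.*

*Proof.* Differentiating (2.6) gives
$$\frac{|\lambda'|}\lambda\lesssim\frac{\|u_t\|}\lambda+\lambda^k|\mu'|,\qquad|\mu'|\lesssim\|1_{r\ge1}u_t\|+\lambda^{k-1}|\lambda'|.$$
With (3.6), this proves the first two bounds. By (2.3), $|\zeta-\lambda|\lesssim\lambda\ell\|g\|_H\le\lambda^2$.

Next, by (3.2),
$$\zeta'=\lambda'-\frac1{m\lambda}\int_0^1\alpha_x\Big(u_t+\frac{\lambda'}\lambda\alpha_x+\frac{\mu'}\mu\beta_x\Big)r\,dr+\frac{\lambda'}{m\lambda^2}\int_0^1(\alpha_x+\alpha_{xx})g\,r\,dr.$$
By (2.4), the three terms of the first integral contribute $b+O(\lambda^{k-1}\|u_t\|)$, then $-\lambda'+O(\lambda^{2k-2}|\lambda'|)$, then $O(\lambda^{k-1}|\mu'|)$. By (2.3), the last term is $O(|\lambda'|\,\ell\|g\|_H)$. All these errors are $O(b\lambda)$. ∎

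The next lemma is needed only for NLW, since otherwise $Y=0$.

**Lemma 3.3.** *We have $P_\lambda^2+P_\mu^2\lesssim\lambda^{k+1}$. Moreover, $|A_\lambda^+|/\zeta^{3/2}$ has a positive derivative at any time when it equals $1$.*

*Proof.* Here $k=2$, so $|\lambda'|$, $|\mu'|$, $\|u_t\|$ and $\|g\|_H$ are all $O(\lambda)$. The function $Y_\sigma$ is orthogonal to the $x$-derivative of the bubble of scale $\sigma$. Also $\langle Y_\mu,\alpha_x\rangle=O(\lambda^2)$ and $\langle Y_\lambda,\beta_x\rangle=O(\lambda^4)$. Hence (3.2) gives
$$\sigma P_\sigma'=R_\sigma+O(\lambda^2).$$
By (2.1),
$$\sigma R_\sigma'=\int Y_\sigma\big(g_{xx}-F''(U)g-N(\alpha,\beta)+O(g^2)\big)dx+O(\lambda^2).$$
We have $|N(\alpha,\beta)|+g^2\lesssim\lambda^2$. Replacing $F''(U)$ by $F''(Q_\sigma)$ costs $O(\lambda^2)$, because $\int(|Y_\lambda|\beta+|Y_\mu|\alpha)dx\lesssim\lambda$. The equation for $Y$ then gives $\sigma R_\sigma'=\nu^2P_\sigma+O(\lambda^2)$. Therefore
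$$\sigma(A_\sigma^\pm)'=\pm\nu A_\sigma^\pm+O(\zeta^2).\tag{3.7}$$

*The large bubble.* We have $\nu/\mu<7$. We also have $(\zeta^2)'\ge10\zeta^2$, since $2\gamma=\sqrt{120}$. So $f=|A_\mu^\pm|/\zeta^2$ satisfies $f'\le-3f+C$ almost everywhere. By (3.1), $f(0)\lesssim1$. Hence $|A_\mu^\pm|\lesssim\zeta^2$.

*The stable mode of the small bubble.* By (3.7), $|A_\lambda^-|$ decreases whenever it is at least $\zeta^{3/2}$. Since $\zeta$ increases and $|s|\le\lambda_0^{3/2}$, we get $|A_\lambda^-|\le\zeta^{3/2}$. Together with (3.3), these estimates bound $P_\sigma=(A_\sigma^+-A_\sigma^-)/(2\nu)$ as claimed.

*The unstable mode.* If $|A_\lambda^+|=\zeta^{3/2}$, then (3.7) gives $|A_\lambda^+|'\gtrsim\zeta^{1/2}$, whereas $(\zeta^{3/2})'\lesssim\zeta^{3/2}$. ∎

### 3.3. The virial functional

Fix a smooth function $0\le\chi\le1$, independent of time, with
$$\chi=1\ \text{ for }r\le\rho,\qquad\chi=0\ \text{ for }r\ge\varepsilon,\qquad|\chi_x|\le\varepsilon.$$
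This is possible because $\log(\varepsilon/\rho)=2/\varepsilon$. Remove the large bubble from the solution, and set
$$v=u-\beta=\alpha+g,\qquad V=-\langle\chi u_t,v_x\rangle.$$

**Lemma 3.4.** *We have*
$$V=m\lambda b\big(1+O(\varepsilon\lambda^\theta)\big),\qquad V'\ge mb^2+k\omega\lambda^k-C\varepsilon\lambda^{k+\theta}.$$

*Proof.* We use repeatedly that $O_\varepsilon(\lambda)\le\varepsilon\lambda^\theta$ for $\delta$ small. By (2.4) and (2.3),
$$-\langle\chi u_t,\alpha_x\rangle=m\lambda b+O_\varepsilon(\lambda^k\|u_t\|)=m\lambda b\big(1+O_\varepsilon(\lambda)\big),\tag{3.8}$$
$$|\langle\chi u_t,g_x\rangle|\lesssim b\lambda\ell\|g\|_H+\varepsilon\|\dot g\|\,\|g\|_H\lesssim b\lambda^2+\varepsilon\lambda^{k+\theta}.$$
Since $k\ge2$, we have $\lambda^k\lesssim\lambda b$, and the first claim follows.

For the second, note that
$$r^2u_{tt}=v_{xx}-F'(v)-N(v,\beta),\qquad v_t=u_t+\frac{\mu'}\mu\beta_x.$$
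Differentiating $V$ and integrating by parts, we obtain
$$V'=\int\Big(\chi+\frac{\chi_x}2\Big)u_t^2\,r\,dr-\frac{\mu'}\mu\langle\chi u_t,\beta_{xx}\rangle+\int\chi_x\Big(\frac{v_x^2}2-F(v)\Big)dx+\int\chi N(v,\beta)v_x\,dx.\tag{3.9}$$

This identity holds for finite-energy solutions. Indeed, away from $r=0$ equation (2.1) is a one-dimensional wave equation with a bounded source. Mollification therefore gives (3.9), integrated in time, with $\chi(r)(1-\chi(nr))$ in place of $\chi$. The densities $r^2u_t^2$, $v_x^2$ and $F(v)$ are integrable in $x$, so we can let $n\to\infty$ by dominated convergence.

We estimate the four terms of (3.9) in order.

*First term.* By the Cauchy–Schwarz inequality and (3.8),
$$\int\chi u_t^2\,r\,dr\ge\frac{\langle\chi u_t,\alpha_x\rangle^2}{m\lambda^2}=mb^2+O_\varepsilon(\lambda^{k+1}).$$
The part containing $\chi_x$ is $O(\varepsilon\lambda^{k+\theta})$ by (3.6).

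*Second term.* By (2.4), $|\langle\chi u_t,\beta_{xx}\rangle|\lesssim\varepsilon\|\dot g\|+b\lambda^{k-1}$. With the bound on $\mu'$, this term is $O(\varepsilon\lambda^{k+\theta}+\lambda^{k+1})$.

*Third term.* We have $|F(v)|\lesssim v^2$, and $|\alpha|+|\alpha_x|=O_\varepsilon(\lambda^k)$ on the support of $\chi_x$. So this term is $O(\varepsilon\|g\|_H^2)+O_\varepsilon(\lambda^{2k})$.

*Fourth term.* By (2.5),
$$|\chi N(v,\beta)v_x-N(\alpha,\beta)\alpha_x|\lesssim(1-\chi)|\alpha\beta\alpha_x|+|\alpha\beta g_x|+|\alpha_x\beta g|+\chi|\beta gg_x|.$$
By (2.3) and $\chi|\beta|\lesssim\varepsilon$, the integral of the right side is
$$O_\varepsilon(\lambda^{2k})+O(\lambda^k\ell\|g\|_H)+O(\varepsilon\|g\|_H^2)=O(\varepsilon\lambda^{k+\theta}).$$
By Lemma 2.2 and $|\mu-1|\le\lambda$, the integral of $N(\alpha,\beta)\alpha_x$ is $k\omega\lambda^k+O(\lambda^{k+1})$.

Adding the four estimates proves the lemma. ∎

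### 3.4. Energy estimates

*Proof of Proposition 3.1.*

**Step 1** (Conservation of energy). By (3.1) and Lemma 2.2, the energy of the solution is $E_*+O(\lambda_0^{k+1})$. At a later time, Taylor's formula gives
$$E=\frac m2b^2+\frac12\|\dot g\|^2+E(U,0)+\int N(\alpha,\beta)g\,dx+\frac12q(g)+O(\|g\|_H^3).$$
The integral and the cubic remainder are $O(\lambda^{k+1})$, by (2.3), (2.5) and (3.4). Since $\lambda_0\le2\lambda$, Lemma 2.2 yields
$$\frac12\|\dot g\|^2+\frac12q(g)=\omega\lambda^k-\frac m2b^2+O(\lambda^{k+1}).\tag{3.10}$$
The left side is $O(\lambda^{k+\theta})$. Hence $b=\gamma\lambda^{k/2}(1+O(\lambda^\theta))$. This improves the bound on $b$ and, with Lemma 3.2, proves (3.5).

Integrating $|\mu'|\lesssim\zeta^{\theta/2}\zeta'$ gives $|\mu-1|\lesssim\lambda^{4/3}$, which improves the bound on $\mu$.

Finally, (3.10) and Lemmas 2.3 and 3.3 give
$$G\lesssim\omega\lambda^k-\frac m2b^2+C\lambda^{k+1}.\tag{3.11}$$

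**Step 2** (Monotonicity of the reduced energy). Let $p=V/(m\zeta)$. By Lemmas 3.2 and 3.4, both $p$ and $\zeta'$ equal $b(1+O(\varepsilon\zeta^\theta))$. The term $mb^2$ in Lemma 3.4 therefore cancels:
$$m\zeta p'=V'-m\zeta'p\ge k\omega\zeta^k-C\varepsilon\zeta^{k+\theta}.$$
Multiplying by $p/\zeta>0$, we find
$$\Big(\frac m2p^2-\omega\zeta^k\Big)'\ge-C\varepsilon\,\zeta^{k-1+\theta}\zeta'.$$
At $t=0$ the expression in parentheses is $O(\varepsilon\lambda_0^{k+\theta})$. Integrating, and returning to $b$ and $\lambda$, we get
$$\omega\lambda^k-\frac m2b^2\le C\varepsilon\lambda^{k+\theta}.$$
Now (3.11) gives $G\le C\varepsilon\lambda^{k+\theta}$. For $\varepsilon$ small, this improves the bound on $G$. ∎

### 3.5. Shooting argument and passing to a limit

*Proof of Theorem 2.1.*

**Step 1** (Reaching the scale $\delta$). Fix $\lambda_0<\delta$. We claim that for some $s$ the bounds (3.3) and (3.4) hold up to a time when $\lambda=\delta$.

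Let $T(s)\ge0$ be the supremum of the times up to which the solution exists and satisfies (3.3) and (3.4). It is finite by (3.5). Until that time $\lambda\in[\lambda_0/2,\delta]$, so the solution stays within $O(\delta)$ of a compact subset of $\mathcal E$. By Lemma A.1 the solution continues past $T(s)$, and hence so does its decomposition. By Proposition 3.1, one of the inequalities (3.3) is an equality at $T(s)$. If $Y=0$, it must be the first, and the claim follows.

For NLW, suppose that the claim is false. Then $f=A_\lambda^+/\zeta^{3/2}$ equals $1$ or $-1$ at $T(s)$. This splits $[-\lambda_0^{3/2},\lambda_0^{3/2}]$ into two disjoint sets $J_+$ and $J_-$. By Lemma 3.3, $\pm\lambda_0^{3/2}\in J_\pm$.

If $s\in J_+$, the same lemma gives $T'>T(s)$ such that $f(T')>1$ and $f>-1$ on $[0,T']$. These inequalities persist for nearby values of $s$, which therefore belong to $J_+$. So $J_+$ is open, and likewise $J_-$. This contradicts the connectedness of the interval.

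**Step 2** (Choice of the origin of time). Let $u_n$ be the solution from Step 1 with $\lambda_0=1/n$, stopped when $\lambda=\delta$. Let $\tau$ be the inverse function of $\lambda_*$, so that $\tau'(z)=\gamma^{-1}z^{-k/2}$. By (3.5),
$$\Big|\frac d{dt}\big(\tau(\zeta)-t\big)\Big|\lesssim\zeta^{\theta-k/2}\zeta'.$$

If $k=2$, translate time so that $\tau(\zeta)=t$ at the initial time. Then
$$\gamma^{-1}\big|\log(\zeta/\lambda_*(t))\big|=|\tau(\zeta)-t|\lesssim\zeta^\theta.$$

If $k\ge3$, translate time so that $\tau(\zeta)=t$ at the final time. Then
$$|\tau(\zeta)-t|\lesssim\int_\zeta^1z^{\theta-k/2}dz\lesssim\zeta^{(3-k)/2}\lesssim\zeta^{1/2}|\tau(\zeta)|.$$

In both cases $\lambda=\lambda_*(t)\big(1+O(\lambda_*(t)^{1/2})\big)$. Thus $u_n$ is defined on $[T_n,T_0]$, where $T_0=\tau(\delta/2)$ and $T_n\to-\infty$. We have
$$\|U(\lambda,\mu)-U(\lambda_*,1)\|_H\lesssim|\log(\lambda/\lambda_*)|+|\log\mu|.$$
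Together with (3.4), this shows that $u_n$ satisfies (2.2) on $[T_n,T_0]$, with $C$ independent of $n$ and $\delta$.

**Step 3** (The limit). On any compact interval $I\subset(-\infty,T_0]$, the solutions $u_n$ with $n$ large stay within $C\delta^{1/2}$ of the compact set $\{(U(\lambda_*(t),1),0):t\in I\}$. By Lemma A.1 and a diagonal argument, a subsequence converges weakly at every time to a solution on $(-\infty,T_0]$. The bound (2.2) passes to the weak limit. ∎

## Appendix A. Cauchy theory

Regard $w=(u-u_\infty)/r^2$ as a radial function on $\mathbb R^6$. This identifies $\mathcal E$ with the radial part of $\dot H^1\times L^2(\mathbb R^6)$, with equivalent norms. Equation (2.1) becomes
$$w_{tt}-\Delta w+\frac{k^2-4}{r^2}w=\mathcal N(w),\qquad\mathcal N(w)=\frac{k^2r^2w-F'(u_\infty+r^2w)}{r^4}.$$
Since $F''$ is Lipschitz, $|\mathcal N(w)-\mathcal N(\tilde w)|\lesssim(|w|+|\tilde w|)|w-\tilde w|$.

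We use the following Strichartz estimate. A radial solution of $w_{tt}-\Delta w+(k^2-4)r^{-2}w=f$ on $I\times\mathbb R^6$, with $0\in I$, satisfies
$$\|w\|_{L^2(I;L^4)}+\sup_I\|(w,w_t)\|_{\dot H^1\times L^2}\lesssim\|(w,w_t)(0)\|_{\dot H^1\times L^2}+\|f\|_{L^1(I;L^2)}.$$
For $k=2$ this is the estimate for the free wave equation [KT]. For $k\ge3$ it is a case of [PST, Corollary 3.9]; see also [BPST, Section 3.2].

As $\|\mathcal N(w)\|_{L^1L^2}\lesssim\|w\|_{L^2L^4}^2$, the contraction principle gives $\eta_0>0$ with the following property. If the linear evolution of the data has norm at most $\eta_0$ in $L^2(I;L^4)$, there is a solution on $I$ whose norm in this space is at most $2\eta_0$.

By a *solution* we always mean one that is continuous in $\mathcal E$ and has $w\in L^2_{\rm loc}L^4$. Uniqueness, continuous dependence and conservation of energy follow in the usual way.

**Lemma A.1.** *There is $\eta>0$ such that the following holds for every compact set $K\subset\mathcal E$.*

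1. *A solution that stays within distance $\eta$ of $K$ on a bounded interval extends past its endpoints.*
2. *A sequence of solutions that stay within distance $\eta$ of $K$ on a compact interval $I$ has a subsequence converging weakly in $\mathcal E$, at every $t\in I$, to a solution.*

*Proof.* As $d\to0$, the norm of the linear evolution in $L^2([-d,d];L^4)$ tends to zero uniformly for data in $K$. Choose $\eta$ to be a small multiple of $\eta_0$. Then there is $d=d(K)>0$ such that all data within $\eta$ of $K$ generate solutions on $[-d,d]$, with norm at most $2\eta_0$. This proves (1).

It also shows that the sequence $w_n$ in (2) is bounded in $L^2(I;L^4)$. The pairs $(u_n,\partial_tu_n)$ are bounded in $\mathcal E$. By the equation, they are equicontinuous in time with values in $(L^2\times H^{-1})_{\rm loc}(0,\infty)$. So a subsequence converges weakly in $\mathcal E$ for every $t$. In particular $w_n\to w$ pointwise for $r>0$.

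We have $|\mathcal N(w_n)|\lesssim r^{-4}$, which is locally integrable on $\mathbb R^6$. Hence $w$ solves the equation in the sense of distributions. By Fatou's lemma $w\in L^2L^4$, so $\mathcal N(w)\in L^1L^2$. By uniqueness of finite-energy weak solutions of the linear equation, $w$ is given by Duhamel's formula. It is therefore continuous in the energy space, and is a solution. ∎
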